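# Tail exponents of the Oslo model, and non-Gaussian roughness at depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Oslo sandpile is believed to have roughness $\zeta=1/4$, corresponding to $5/4$ for an elastic string at depinning. This value has been attributed to a Gaussian theory, the anchored advected Edwards-Wilkinson equation. We prove that this description cannot hold: the pile height is not asymptotically Gaussian for any $\zeta>0$. With no scaling assumption, we prove $\nu=1/(1-\zeta)$ for the correlation-length exponent, and bound the upper and lower tails of the height by $e^{-L/\xi}$ and $Ce^{-(L/\xi)^3}$. If the height variance is of order $L^{2\zeta}$ with $\zeta>0$, the tail exponents are exactly $\nu$ and $3\nu$, and the string has roughness $1+\zeta$. This proves, up to constants, a law proposed by Pradhan and Dhar. The value of $\zeta$ remains open.

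## 1 Introduction

The Oslo model [2] is a simple sandpile with non-trivial critical exponents in one dimension. It is a discrete version of a driven elastic string in quenched disorder [3]. Simulations suggest that the pile has roughness $1/4$ and the string $5/4$ [4].

Shapira and Wiese [1] proposed an explanation. They solved the anchored advected Edwards-Wilkinson (aaEW) equation, a linear equation with Gaussian noise and roughness $1/4$, and argued heuristically that it describes the Oslo pile. Earlier, Pradhan and Dhar [5] had proposed a very asymmetric height distribution. If the variance grows as $L^{2\zeta}$, they argued, a deficit $\delta L$ has probability $\exp(-\kappa\delta^{3/(1-\zeta)}L^3)$. Their argument is non-rigorous and is supported by simulations.

We know of no proof of either picture. The stationary state was characterized by Dhar [6]. For interfaces in random media there are rigorous results on pinning [8] and a finite-size criterion for motion [9]. For the related activated random walk, the density conjecture is proved in one dimension [10, 11], while the fluctuation exponents are conjectural [12].

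Let $H_L$ be the height and $M_L$ the number of grains of the stationary Oslo pile on $L$ sites. Define
$$\zeta=\limsup_{L\to\infty}\frac{\log(1+\operatorname{Var}H_L)}{2\log L}.$$
Our results involve a critical slope $z_c$ and the deviations
$$Z_L=H_L-z_cL,\qquad N_L=M_L-\tfrac12z_cL(L+1).$$
We write $c,C$ for positive constants that may change from line to line, and $\asymp$ for equality up to such constants.

**Theorem 1.** There is $z_c\in[1,2)$ such that, for small $\delta>0$, the limit
$$1/\xi(\delta)=-\lim_{L\to\infty}L^{-1}\log\mathbb P(Z_L\ge\delta L)$$
exists, with $c/\delta\le\xi(\delta)\le1/(2\delta^2)$. For all $L\ge\xi(\delta)$,
$$\mathbb P(Z_L\ge\delta L)\le e^{-L/\xi(\delta)},\qquad \mathbb P\big(Z_L\le-C\delta(\log\delta)^2L\big)\le Ce^{-(L/\xi(\delta))^3}.$$

**Theorem 2.** The exponent $\nu=\limsup_{\delta\to0}\log\xi(\delta)/\log(1/\delta)$ equals $1/(1-\zeta)$. If $\zeta>0$, then:

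(a) $H_L$ satisfies no central limit theorem, whatever the centering and scaling.

(b) The rate $J(\delta)=\limsup_L\big[-L^{-3}\log\mathbb P(Z_L\le-\delta L)\big]$ satisfies $\limsup_{\delta\to0}\log J(\delta)/\log\delta=3\nu$.

**Theorem 3.** Suppose $\operatorname{Var}H_L\asymp L^{2\zeta}$ with $\zeta>0$. Then $\xi(\delta)\asymp\delta^{-\nu}$ and $0\le-\mathbb EZ_L\le CL^\zeta$. Uniformly for $C\le t\le cL^{1-\zeta}$,
$$-\log\mathbb P(Z_L\ge tL^\zeta)\asymp t^{\nu},$$
$$-\log\mathbb P(Z_L\le-tL^\zeta)\asymp-\log\mathbb P(N_L\le-tL^{1+\zeta})\asymp t^{3\nu}.$$
Moreover $\operatorname{Var}M_L\asymp L^{2+2\zeta}$.

The aaEW description predicts both $\zeta=1/4$ and a Gaussian height. Theorem 2 shows unconditionally that these two predictions are incompatible. Theorem 3 gives the Pradhan-Dhar law, up to constants, from the hypothesis under which they stated it. Since $M_L$ is the end-to-end displacement of the string, it also proves the step from roughness $\zeta$ to $1+\zeta$ used in [1].

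Several ingredients have precedents. The scaling relation for $\nu$ is the one predicted from tilt symmetry [7]. Gluing of barriers is used in [8], and superadditivity in [10, 11]. Lemma 3 follows the skeleton method of Alexander [13]. Record scales are borrowed from Basu, Sidoravicius and Sly [14], and the bootstrapping of tails is in the spirit of Ganguly and Hegde [15]. The main new step is the energy argument of section 4.2, which produces the cube.

The plan is as follows. Section 2 represents the stationary state as a pinned string, and section 3 coarse-grains it. Section 4 bounds the lower tail, and section 5 gives matching bounds from below. The exponents are derived in section 6.

## 2 The Oslo model as a pinned string

### 2.1 Definition

The pile has heights $h_1,\dots,h_L$, with $h_{L+1}=0$, and slopes $z_x=h_x-h_{x+1}$. Each site has a threshold, equal to $2$ with probability $p\in(0,1)$ and to $1$ otherwise. If $z_x$ exceeds the threshold, one grain moves from $x$ to $x+1$, leaving the system when $x=L$, and the threshold at $x$ is redrawn. Grains are added at site $1$, one after each complete relaxation.

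This chain has a unique stationary state [6], in which $H_L=h_1$ and $M_L=\sum_xh_x$. Until section 5, constants depend only on $p$.

### 2.2 Pinned paths

Attach independent thresholds $\theta(x,k)$ to the points of $\mathbb Z^2$. A *path* is an integer-valued function $w$ on an interval of $\mathbb Z$, with slopes $\nabla w(x)=w(x+1)-w(x)$. It is *pinned* if at every interior site
$$\Delta w(x):=w(x+1)+w(x-1)-2w(x)\le\theta(x,w(x)).\tag{1}$$
We use three properties.

**Minimum.** The pointwise minimum of pinned paths satisfies (1) wherever it is attained at an interior site of one of them. Hence, among the pinned paths on an interval with end values at least $a$ and $b$, there is a least one. (The family is non-empty, and it is bounded below because $\Delta w\le2$.) This path increases with $a$ and $b$, and its restrictions are again least for their own end values. It is convex, since a site with $\Delta w\le-1$ could be lowered by one.

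**Shear.** Adding an affine function with integer coefficients to all heights preserves both $\Delta w$ and the law of $\theta$.

**Monotonicity.** Raising thresholds keeps pinned paths pinned. We can therefore use Harris' inequality: increasing events are positively correlated, and so are decreasing events.

Let $U^t$ be the least pinned path on $[0,L+1]$ with $w(0)\ge t$ and $\nabla w(L)\ge0$. Both conditions hold with equality. Put $h_x=-\nabla U^t(x-1)$, so that $z_x=\Delta U^t(x)$.

Raising $w(0)$ by one adds a grain. Raising $w(x)$ by one at a site violating (1) is a toppling, where $w(L+1)$ moves together with $w(L)$. Starting from $U^t$, topplings cannot pass $U^{t+1}$, because a site touching $U^{t+1}$ from below satisfies (1). They therefore end at $U^{t+1}$.

The event $\{U^t=w\}$ involves only thresholds on or below $w$, so each newly reached threshold is fresh. We have thus constructed the Oslo chain, and it is stationary by invariance under vertical translation. With $U=U^0$,
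$$H_L=-U(1),\qquad M_L=-U(L).$$

### 2.3 Critical slope and correlation length

By shear, $H_L$ has the law of $G_L$, the largest last slope of a pinned path on $[0,L+1]$ with $w(0)=0$ and $\nabla w(0)\le0$. Continuing an optimal path through $m$ further columns gives
$$G_{L+m}\ge G_L+G_m',\tag{2}$$
where $G'_m$ is an independent copy of $G_m$. By Fekete's lemma,
$$I(z)=-\lim_LL^{-1}\log\mathbb P(H_L\ge zL)$$
exists and $\mathbb P(H_L\ge zL)\le e^{-LI(z)}$ for every $L$. The function $I$ is non-decreasing and, by (2), convex. It vanishes for $z\le1$ and is at most $\log(1/p)$ for $z\le2$.

Set $z_c=\sup\{z:I(z)=0\}$. If $H_L\ge(2-\epsilon)L$, then $\Delta U=2$ at all but $\epsilon L$ sites. There are $e^{o_\epsilon(1)L}$ such paths, each pinned with probability at most $p^{(1-\epsilon)L}$. Hence $z_c<2$, and convexity gives $I(z_c)=0$ and $I(z_c+\delta)\le C\delta$ for small $\delta$. The law of large numbers applied to (2) gives
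$$\mathbb EZ_L\le0.\tag{3}$$

Now reveal the columns from left to right. If $w$ is pinned when column $x$ is identically $2$, then $w(y)-(y-x)_+$ is pinned when that column is identically $1$ and the later columns are sheared. Thus each martingale increment of $G_L$ lies in an interval of length one. The Azuma-Hoeffding inequality and (3) give $I(z_c+\delta)\ge2\delta^2$. This proves the claims of Theorem 1 about $\xi(\delta)=1/I(z_c+\delta)$ and about the upper tail.

Define the fluctuation scale
$$\sigma(r)=r\sup\{\delta\ge0:I(z_c+\delta)\le1/r\}\quad(r\ge1),$$
and put $\sigma(r)=r\sigma(1)$ for $0<r<1$. Then $\sigma(\xi(\delta))=\delta\xi(\delta)$ for small $\delta$, and $0<\sigma(r)\le\sqrt r$. By convexity, $\sigma(r)$ is non-decreasing, $\sigma(r)/r$ is non-increasing, and
$$I(z_c+\delta)\ge\delta/\sigma(r)\qquad\text{if }r\ge1\text{ and }\delta>\sigma(r)/r.\tag{4}$$

## 3 Coarse graining

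### 3.1 Blocks

We measure paths relative to a parabola $Q$ with $Q''=z_c$, whose affine part we are free to choose. Write $\varphi=w-Q$, and call $\varphi$ pinned when $w$ is.

A *block* of radius $\ell$ is an interval $[x-\ell,x+\ell]$. For real $a,b$, let $\Phi(a,b)$ be the central value of the least pinned $\varphi$ on the block with end values at least $a,b$. Put
$$Y(a,b)=\frac{a+b-2\Phi(a,b)}{\ell}.$$
This is a coarse-grained threshold, since every pinned $\varphi$ satisfies
$$D_\ell\varphi(x):=\frac{\varphi(x-\ell)+\varphi(x+\ell)-2\varphi(x)}{\ell}\le Y\big(\varphi(x-\ell),\varphi(x+\ell)\big).\tag{5}$$
Let $Y_\ell$ denote $Y$ for the end values $w(x\pm\ell)=0$. Its law does not depend on $x$ or $Q$.

**Lemma 1.** Fix a block and a square of side $s\ell\ge0$ in the $(a,b)$-plane. There are increasing functions $Y',Y''$ of the thresholds inside the block, each distributed as $Y_\ell$, such that throughout the square
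$$Y''-2s-4\le Y(a,b)\le Y'+2s+4.$$

*Proof.* Round the lower left corner down to a point $(a',b')$ where both end values of $w$ are multiples of $2\ell$. By shear, $Y'=Y(a',b')$ has the law of $Y_\ell$. The upper bound follows from $\Phi(a,b)\ge\Phi(a',b')$. For the lower bound, round the opposite corner up. ∎

**Lemma 2.** Let $b_0,\dots,b_K$ be real. Suppose that for each $0<j<K$ there is a pinned $\varphi_j$ on $[(j-1)\ell,(j+1)\ell]$ with end values at least $b_{j-1},b_{j+1}$ and with $\varphi_j(j\ell)\le b_j$. Then $\min_j\varphi_j$ is pinned on $[0,K\ell]$. Such $\varphi_j$ exist if $Y(b_{j-1},b_{j+1})\ge\Delta b_j/\ell$ in each block.

*Proof.* At $j\ell$ the minimum is attained by $\varphi_j$. Every other interior site is interior to all blocks containing it. For the last claim, take least paths. ∎

### 3.2 The upper tail of a block

Choose $b_j$ with $\Delta b_j=(y-4)\ell$. By Lemma 1 and Harris' inequality, Lemma 2 applies with probability at least $\mathbb P(Y_\ell\ge y)^{K-1}$.

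The least path with end values at least $b_0,b_K$ lies below the glued one, and it is convex in the variable $w$. Its first slope is thus at most its mean slope on $[0,\ell]$, and symmetrically at the other end. By shear,
$$\mathbb P\big(H_{K\ell-1}\ge(K-1)(z_c\ell+y-4)\big)\ge\mathbb P(Y_\ell\ge y)^{K-1}.$$
Letting $K\to\infty$ and using (4), we get
$$\mathbb P(Y_\ell\ge y+5)\le e^{-y/\sigma(r)}\qquad\text{if }r\ge1\text{ and }y>\ell\sigma(r)/r.\tag{6}$$
In particular $\mathbb P(Y_\ell\ge y)\le Ce^{-y/\sigma(\ell)}$ for all $y$.

### 3.3 A finite-size criterion

**Lemma 3.** For $s\ge1$ let $\rho=\sum_{m\in\mathbb Z}e^m\,\mathbb P\big(Y_\ell\ge(m-8)s\big)^{1/2}$. Then, for $\delta\ge0$,
$$\ell I(z_c+\delta)\ge\delta\ell/s-\log\rho.$$

*Proof.* Let $L=K\ell-1$, $\varphi=U-z_cx^2/2$, and $n_j=\lfloor\varphi(j\ell)/(s\ell)\rfloor$. Then $n_0=0$, and $n_1$ takes $O(K)$ values. Here and below $O(\cdot)$ refers to $K\to\infty$. Since $0\le\Delta U\le2$, the event $Z_L\ge\delta L$ implies $\sum_{0<j<K}\Delta n_j\ge\delta K\ell/s-O(1)$.

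Fix the sequence $(n_j)$. By (5) and Lemma 1, it can occur only if $Y'\ge(\Delta n_j-8)s$ in each block $j$. Blocks of equal parity are independent. By Cauchy-Schwarz, the sequence has probability at most $\prod_j\mathbb P(Y_\ell\ge(\Delta n_j-8)s)^{1/2}$. Summing over sequences gives
$$\mathbb P(Z_L\ge\delta L)\le O(K)\,e^{-\delta K\ell/s}\rho^{K-1}.$$
Let $K\to\infty$. ∎

Taking $\delta=0$ shows that $\rho\ge1$. Let $s$ be a large constant times $\sigma(\ell)$. The terms with $m\le-2$ sum to less than $1/4$, and by (6) so do those with $m\ge9$. The remaining ten terms give, for all $\ell$,
$$\mathbb P\big(Y_\ell\ge-C\sigma(\ell)\big)\ge c_0>0.\tag{7}$$

### 3.4 Approximate concavity

Let $\|\varphi\|=\max|\varphi|$. Let $\operatorname{sag}\varphi$ be the largest amount by which $\varphi$ lies below one of its chords, and put $\operatorname{gain}\varphi=\max_{x\le x'}[\nabla\varphi(x')-\nabla\varphi(x)]$.

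**Lemma 4.** Fix an interval of length $n$, a parabola $Q$, and $T>0$.

(a) With probability at least $1-Ce^{-cT/\sigma(n)}$, every pinned $\varphi$ has $\operatorname{sag}\varphi\le\frac1{10}\max(\|\varphi\|,Tn)$.

(b) Suppose $\sigma(r)\le\sigma_*(r/n)^\eta$ for $r\le n$, where $\eta>0$. On a decreasing event of probability at least $1-Ce^{-cT/\sigma_*}$, every pinned $\varphi$ has $\operatorname{gain}\varphi\le\frac14\max(\|\varphi\|/n,T)$. These constants also depend on $\eta$.

*Proof.* Let $k$ run over powers of two. Suppose that $D_k\varphi(x)\le e_k$, with $e_k>0$, for all $x\in k\mathbb Z$ whose block lies in the interval. We claim that
$$\operatorname{sag}\varphi\le C\sum_kke_k,\qquad\operatorname{gain}\varphi\le C\sum_ke_k.\tag{8}$$

Both quantities have the form $\sum_yg(y)\Delta\varphi(y)$, where $g$ is concave on an interval $[x,x']$ and vanishes outside its interior. For the sag, $g$ is a 1-Lipschitz tent. For the gain, it is the indicator of $(x,x')$.

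Let $g_k$ be piecewise affine on the grid $k\mathbb Z$, equal to $g$ at grid points $y$ with $[y-k,y+k]\subset[x,x']$, and zero at the other grid points. Then $g=\sum_k(g_k-g_{2k})$. By concavity, $g_k-g_{2k}\ge0$. At grid points this difference vanishes, except within distance $3k$ of $x$, $x'$ or the peak of the tent.

It is therefore a non-negative combination of boundedly many hat functions of radius $k$ and height one, supported in $[x,x']$. The coefficients are at most $3k$ for the tent and at most $1$ for the indicator. Summing such a hat against $\Delta\varphi$ gives $D_k\varphi$, which proves (8).

Now consider paths with $\|\varphi\|\le Bn$. Cover the possible end values of each block by squares of side $ke_k/8$. By Lemma 1 and (6), the bounds $D_k\varphi\le e_k$ hold for all these paths on a decreasing event whose complement has probability at most
$$C\sum_{k\le n/2}\frac nk\Big(1+\frac{Bn}{ke_k}\Big)^2e^{-e_k/(2\sigma(k))}.$$
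Take $e_k=\epsilon B(n/k)^{1/2}$ for (a) and $e_k=\epsilon B(k/n)^{\eta/2}$ for (b), with $\epsilon$ a small constant. The sum is at most $Ce^{-cB/\sigma(n)}$ for $B\ge\sigma(n)$ in case (a), and at most $Ce^{-cB/\sigma_*}$ for $B\ge\sigma_*$ in case (b). For smaller $T$ the lemma is trivial. Otherwise take a union bound over $B=T,2T,4T,\dots$ and apply (8). ∎

## 4 The lower tail

### 4.1 Tubes

A *tube* of radius $\ell$ and width $t$ is the region, over a block of radius $\ell$, within vertical distance $t\ell$ of a parabola of curvature $z_c$. It is *crossed* if it contains a pinned path defined on the whole block. This event depends only on thresholds in the interior columns of the tube.

Let $q_\ell(t)$ be the supremum, over such tubes, of the probability of not being crossed. Then
$$q_\ell(2\ell)=0,\qquad q_\ell(t)\le q_{\ell'}(t/2)\ \ (\ell\le\ell'\le2\ell),\qquad\mathbb P(Y_\ell<-4t)\le q_\ell(t).\tag{9}$$
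The first relation holds because affine paths are pinned, and the second follows by restriction. For the third, use the tube $0\le\varphi\le2t\ell$. Also, a translation and a shear map any tube of width $t$ into any prescribed tube of the same radius and width $t+1$.

We first show that
$$\sup_\ell q_\ell\big(t\sigma(\ell)\big)\to0\qquad(t\to\infty).\tag{10}$$
Let $L=K\ell$, and let $\varphi$ be the path defining $Y_L$, with $Q$ chosen so that $\varphi(\pm L)=0$. Then $\min\varphi\ge-\operatorname{sag}\varphi$ and $\max\varphi\le2\varphi(0)+2\operatorname{sag}\varphi$. By (7) and Lemma 4(a), $\|\varphi\|\le CL\sigma(L)$ with probability at least $c_0/2$.

On this event, $K$ consecutive tubes of radius $\ell$ and width $CK^2\sigma(\ell)$ are crossed. They are independent, so one of them is crossed with probability at least $(c_0/2)^{1/K}$. Hence $q_\ell(CK^2\sigma(\ell)+1)\le1-(c_0/2)^{1/K}$, which proves (10).

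### 4.2 The energy argument

We now push a coarse-grained string upwards. Its energy can increase only when it meets a tube that is not crossed.

**Lemma 5.** There are absolute constants $c_1,M_0$ with the following property. If $q_\ell(ds)\le e^{-d^2}$ for all $d\ge1$, then
$$q_{K\ell}(MKs)\le e^{-c_1M^2K^3}$$
for all integers $K\ge1$ and all $M\ge M_0$.

*Proof.* Choose $Q$ so that the large tube is $0\le\varphi\le2MK^2s\ell$ over $[-K\ell,K\ell]$. Consider integers $n_j\ge0$ for $|j|\le K$, with $n_{\pm(K+1)}=0$. Put $d_j=-\Delta n_j$ for $|j|\le K$ and $d_{\pm(K+1)}=0$. Define
$$\mathcal E=\frac12\sum_j(n_{j+1}-n_j)^2+\frac12\sum_jd_j^2-12\sum_jn_j,$$
so that $\partial\mathcal E/\partial n_j=3d_j-d_{j-1}-d_{j+1}-12$.

Put $b_j=s\ell n_j$. When $|j|<K$ and $d_j>0$, let $T_j$ be the region over $[(j-1)\ell,(j+1)\ell]$ between two lines: the chord joining the heights $b_{j-1},b_{j+1}$, and its parallel through $(j\ell,b_j)$. This is a tube of radius $\ell$ and width $d_js/4$.

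Start from $n\equiv0$ and repeat the following moves, always choosing the smallest possible $j$.

**(A)** If $3d_j-d_{j-1}-d_{j+1}\le8$ for some $|j|\le K$, raise $n_j$ by one. The quadratic part of the energy change is at most $4$, so $\mathcal E$ does not increase.

**(B)** Otherwise, looking at the smallest $d_j$ shows that $d_j>4$ for all $|j|\le K$. Consequently $d_{j\pm1}\le3d_j$. Test the tubes $T_j$ for $|j|<K$. If all are crossed, stop with success. If $T_j$ is not crossed, *record* it and raise both $n_{j-1}$ and $n_{j+1}$ by $d=d_j$. The linear part of the energy change is at most $18d^2$ and the quadratic part at most $9d^2$. Thus $\mathcal E$ grows by at most $27d^2$.

Stop with failure as soon as $R=\max_jn_j\ge MK^2$. In case of success, Lemma 2 glues the small crossings into a crossing of the large tube, since $0\le n_j<MK^2$ and $d_j\le2n_j$.

In case of failure, $MK^2\le R\le3MK^2$. For $M\ge144$, Cauchy-Schwarz gives
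$$\mathcal E\ge\frac{R^2}{2K}-36KR\ge\frac{M^2K^3}4.$$
The recorded tubes therefore satisfy $\sum d^2\ge M^2K^3/108$.

Recorded tubes with the same index $j$ are disjoint, because move (B) lifts the chord above the recorded tube and heights never decrease. Tubes with distinct indices of equal parity have disjoint interior columns. A given tube is not crossed with probability at most $e^{-d^2/16}$. Keeping the parity class with the larger $\sum d^2$, we see that any specified failing run has probability at most $e^{-M^2K^3/3456}$.

It remains to count runs. The triple $(n_{j-1},n_j,n_{j+1})$ is non-decreasing, and its sum is below $3MK^2$ whenever $T_j$ is tested. Hence a run tests at most $8MK^3$ distinct tubes. It is determined by the answers, so there are at most $2^{8MK^3}$ runs. For $M$ large, the union bound proves the lemma. ∎

### 4.3 Induction over scales

We claim that, for a large constant $C_1$,
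$$q_L\big(dC_1\sigma(L)\big)\le e^{-d^2}\qquad\text{for all }L\ge1,\ d\ge1.\tag{11}$$
Let $K_0=\lceil4/c_1\rceil$. By (9) and (10), we can choose $C_1$ so that (11) holds whenever $L<K_0$ or $d\le2K_0M_0$.

In the remaining cases, use induction on $L$ with $\ell=\lceil L/K_0\rceil$. Apply (9), and Lemma 5 with $s=C_1\sigma(\ell)$ and $M=d/(2K_0)$. This bounds the left side of (11) by $e^{-c_1K_0d^2/4}\le e^{-d^2}$.

For real $1\le K\le L$, apply Lemma 5 once more. Use $\ell=\lfloor L/K\rfloor$, the integer $\lceil L/\ell\rceil\in[K,4K]$, and a large fixed $M$. With (9), this gives a constant $C_2$ such that
$$q_L\big(C_2K\sigma(L/K)\big)\le e^{-K^3},\qquad\mathbb P\big(Y_L<-C_2K\sigma(L/K)\big)\le e^{-K^3}.\tag{12}$$
For $K>L$ we have $K\sigma(L/K)=L\sigma(1)$, so (12) follows from (9). We enlarge $C_2$ so that $C_2\sigma(1)\ge4$.

### 4.4 From tubes to the pile

The height of the pile is a slope at a single site, so we must control all scales near the two ends.

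**Lemma 6.** Let $n=L+1$, let $k_0\le n$ be a power of two, and let $v$ be real. Choose $t_k\ge4$ for the powers of two $k<k_0$, and put $S=\sum_kt_k$. Choose $Q$ with $Q(0)=0$ and $\nabla Q(L)=v+S$. Let $\varphi$ be the least pinned path on $[0,n]$ with end values at least $0$.

There is an increasing event $F$ with $\mathbb P(F^c)\le2\sum_k\mathbb P(Y_k<-t_k)$ such that, on $F$, the inequalities $\varphi(k_0),\varphi(n-k_0)\le vk_0$ imply
$$Z_L\ge-2(v+S),\qquad N_L\ge-n(v+S).$$

*Proof.* Put $v_{k_0}=v$ and $v_k=v_{2k}+t_k$. Let $F$ require $Y(0,2kv_{2k})\ge-t_k-4$ on each block $[0,2k]$, together with the mirror conditions at the right end. Lemma 1 gives the probability bound.

On $F$, the inequality $\varphi(2k)\le2kv_{2k}$ implies $\varphi(k)\le\Phi(0,2kv_{2k})\le kv_k$. Descending to $k=1$ at both ends gives $\varphi(1),\varphi(L)\le v+S$. Thus $w=Q+\varphi$ has $w(0)=0$ and $\nabla w(L)\ge0$, so $U\le w$. Evaluate this inequality at $1$ and at $L$. ∎

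Define
$$\hat\sigma(r)=\sum_{i\ge0}(1+i)\,\sigma(2^{-i}r).$$
For $r\ge1$ we have $\hat\sigma(r)\le C\sigma(r)\log^2(2+r)$.

Let $K\ge1$ and $t=C_2K\sigma(L/K)$. Apply Lemma 6 with $k_0>n/2$, with $v=4t$, and with
$$t_k=C_2(K+i)\,\sigma\big(k/(K+i)\big)\qquad\text{for }k=2^{-i}k_0.$$
By (12) for radius $\lceil n/2\rceil$, the region $0\le\varphi\le2tn$ contains a pinned path on $[0,n]$, except with probability $e^{-K^3}$. This supplies the two inequalities required by the lemma. Also $\mathbb P(F^c)\le Ce^{-K^3}$ and $v+S\le CK\hat\sigma(L/K)$. Therefore
$$\mathbb P\big(Z_L\le-CK\hat\sigma(L/K)\big)+\mathbb P\big(N_L\le-CLK\hat\sigma(L/K)\big)\le Ce^{-K^3}.\tag{13}$$
Taking $K=L/\xi(\delta)$ **completes the proof of Theorem 1**. Together with (4), the same estimate gives
$$\mathbb EZ_L^2\le C\hat\sigma(L)^2.\tag{14}$$

## 5 Matching bounds from below

### 5.1 Regular scales

Fix $\eta\in(0,1]$ and $A\ge1$, on which constants may now depend. Call a power of two $\ell$ *regular* if
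$$\sigma(r)\le A(r/\ell)^\eta\sigma(\ell)\qquad\text{for all }0<r\le\ell.$$
Then $\hat\sigma(\ell)\le C\sigma(\ell)$ and $\sigma(\ell)\ge c\ell^\eta$. If $\sigma(r)/r^\eta$ is unbounded, its record values along powers of two give infinitely many regular scales, with $A=2$.

**Lemma 7.** There is a power of two $K_2$ such that the following holds for every large regular $\ell$, with $L_\ell=K_2\ell-1$.

(a) $\mathbb P(Z_{L_\ell}\ge\sigma(\ell))\ge c$. Hence, by (3), $\operatorname{Var}H_{L_\ell}\ge c\sigma(\ell)^2$.

(b) There is $k\asymp\ell$ with $\mathbb P(Y_k<-c\sigma(\ell))\ge c$.

*Proof.* Write $\sigma=\sigma(\ell)$, which is large.

(a) Apply Lemma 3 with $s=\sigma/20$ and $\delta\uparrow\sigma/\ell$. It gives $\rho\ge e^{19}$. The terms with $m\le9$ contribute less than $e^{10}$.

By regularity, there is a constant $K_1\ge1$ with $\sigma(\ell/K_1)\le\sigma/200$. By (6), each term with $m>9+K_1$ is at most $e^{m-5(m-9)}$, so these terms have sum at most $e^{10}$. The boundedly many remaining terms have $m\ge10$, and they force
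$$\mathbb P(Y_\ell\ge\sigma/10)\ge c.$$

Now use Lemma 2 with $b_j=-\sigma\ell j(K-j)/40$. By Lemma 1 and Harris' inequality, it applies on an increasing event of probability at least $c^K$. On this event, the two inequalities in Lemma 6 hold with $n=K\ell$, $k_0=\ell$ and $v=-(K-1)\sigma/40$.

Take $t_k=C_2(1+i)\sigma(k)$ for $k=2^{-i}\ell$. Then $\mathbb P(F)\ge1/2$ by (12), and $S\le C\sigma$ with $C$ independent of $K$. Hence
$$\mathbb P\big(Z_{K\ell-1}\ge(K-1)\sigma/20-C\sigma\big)\ge c^K/2.$$
Choose $K=K_2$ large.

(b) Let $Z=Z_{L_\ell}$. By (3), (a) and (14), we have $\mathbb E\max(-Z,0)\ge c\sigma$ and $\mathbb EZ^2\le C\sigma^2$. The Paley-Zygmund inequality gives $\mathbb P(Z\le-c_3\sigma)\ge c_3$ for some $c_3>0$.

Apply Lemma 6 with $k_0=n=K_2\ell$ and $v=1$. Its two inequalities are then automatic. For $k=2^{-i}k_0$, take $t_k=\epsilon\sigma$ if $i\le R$, and $t_k=C_2(1+i)\sigma(k)$ if $i>R$. Regularity gives $S\le(R\epsilon+o_R(1))\sigma$, where $o_R(1)\to0$ as $R\to\infty$, uniformly in $\ell$.

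If $\mathbb P(Y_k<-\epsilon\sigma)\le\epsilon$ held for all $i\le R$, we would obtain
$$\mathbb P\big(Z<-2(1+S)\big)\le2R\epsilon+o_R(1).$$
This is a contradiction when $R$ is large, then $\epsilon$ is small, and then $\ell$ is large. ∎

### 5.2 Blocking

Let $n=L+1$ and $\varphi=U-Q$, where $Q(0)=0$ and $\nabla Q(L)=0$. The first slope of $\varphi$ is $-Z_L$, its last slope is $0$, and $\varphi(L)=-N_L$. All its slopes therefore lie in $[-g,-Z_L+g]$, where $g=\operatorname{gain}\varphi$. On the event of Lemma 4(b), it follows that
$$\|\varphi\|\le n\max\big(T,-\tfrac43Z_L\big).\tag{15}$$
If moreover $\|\varphi\|>nT$, then $ng\le\|\varphi\|/4$. In this case $\|\varphi\|=\max\varphi$ and
$$-N_L\ge\tfrac34\|\varphi\|.\tag{16}$$

**Lemma 8.** Suppose $\mathbb P(Y_k<-y)\ge c$ with $y\ge8$, and let $K=\lfloor n/k\rfloor\ge2$. Suppose also that $\sigma(r)\le\sigma_*(r/n)^\eta$ for $r\le n$, and that $Ky/\sigma_*$ exceeds a large constant. Then
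$$\mathbb P\big(Z_L\le-cKy,\ N_L\le-cLKy\big)\ge e^{-CK^3}.$$

*Proof.* Put $a_j=ykj(K-j)/8$ and $R=ykK^2/100$. If $\|\varphi\|\le R$, consider
$$m=\min_{0\le j\le K}\big[\varphi(jk)-a_j\big].$$
Since $\max_ja_j>2R$, the minimum is attained at some $0<j<K$. Round $m$ down to a multiple $m'$ of $yk/8$. Comparison with $\varphi$ in block $j$ gives
$$Y(a_{j-1}+m',a_{j+1}+m')\ge\frac{\Delta a_j-yk/4}{k}=-\frac y2.$$

There are at most $CK^3$ possible pairs $(j,m')$. For each pair, the opposite inequality is a decreasing event, with probability at least $c$ by Lemma 1. Intersect all these events with the event of Lemma 4(b), taking $T=C\sigma_*$ so that the latter has probability at least $1/2$.

By Harris' inequality, the intersection has probability at least $e^{-CK^3}$. On it, $\|\varphi\|>R\ge nKy/200>nT$. Now apply (15) and (16). ∎

## 6 Exponents

### 6.1 Without a scaling assumption: proof of Theorem 2

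Let $\zeta'=\limsup_r\log\sigma(r)/\log r\in[0,1/2]$. By (14), $\zeta\le\zeta'$. For any $0<\eta<\zeta'$ there are infinitely many regular scales, and Lemma 7(a) gives $\zeta\ge\eta$. Thus $\zeta=\zeta'$. Since $\delta=\sigma(\xi(\delta))/\xi(\delta)$, we obtain $\nu=1/(1-\zeta)$.

Suppose now that $0<\eta<\zeta$, and let $\ell\to\infty$ through regular scales.

(a) The variables $Z_{L_\ell}/\sigma(\ell)$ have uniformly exponential upper tails by (4). By (13), their lower tails are bounded by $Ce^{-ct^3}$. Their variances are bounded below by Lemma 7(a). Every limit point is thus non-degenerate and has a lower tail thinner than any Gaussian. By convergence of types, no centering and scaling of $H_L$ has a non-degenerate Gaussian limit.

(b) Theorem 1 gives $J(C\delta(\log\delta)^2)\ge\xi(\delta)^{-3}$, so the limsup is at most $3\nu$. Conversely, use Lemma 7(b) in Lemma 8. The hypothesis on $\sigma$ there holds with exponent $1/2$ and $\sigma_*=\sqrt n$. Letting $L\to\infty$ at fixed $\ell$ gives
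$$J(c\ell^{\eta-1})\le C\ell^{-3}.$$
The limsup is therefore at least $3/(1-\eta)$. Let $\eta\uparrow\zeta$. ∎

### 6.2 Power-law variance: proof of Theorem 3

If $\sigma(r)/r^\zeta$ were unbounded, Lemma 7(a) at its record scales would contradict the hypothesis. Hence $\sigma(r)\le Cr^\zeta$. Splitting the sum defining $\hat\sigma$ at $i=R$ and using (14),
$$cL^\zeta\le\hat\sigma(L)\le CR^2\sigma(L)+CR\,2^{-\zeta R}L^\zeta.$$
Taking $R$ large shows that
$$\sigma(r)\asymp\hat\sigma(r)\asymp r^\zeta\qquad(r\ge1).$$
Thus $\xi(\delta)\asymp\delta^{-\nu}$, and every power of two is regular, with $\eta=\zeta$ and a common $A$. The bound on the mean follows from (3) and (14).

The upper bounds on the three probabilities follow from Theorem 1 with $\delta=tL^{\zeta-1}$, and from (13) with $K=ct^\nu$.

For the lower bounds, choose a power of two $\ell$ with $L/\ell$ within a factor two of $Bt^\nu$, where $B$ is a large constant. The condition $t\le cL^{1-\zeta}$ makes $\ell$ large, and
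$$(L/\ell)\,\sigma(\ell)\asymp B^{1-\zeta}\,tL^\zeta.$$

Write $L=mL_\ell+r$ with $0\le r<L_\ell$. By (2), Lemma 7(a), and (14) for the remainder,
$$\mathbb P\big(Z_L\ge(m-C)\sigma(\ell)\big)\ge c^m/2.$$
This gives the lower bound $e^{-Ct^\nu}$ for the upper tail. Lemmas 7(b) and 8, with $\sigma_*=CL^\zeta$, give the lower bound $e^{-Ct^{3\nu}}$ for both lower tails.

Finally, (14), (15) and Lemma 4(b) yield $\mathbb EN_L^2\le\mathbb E\|\varphi\|^2\le CL^{2+2\zeta}$. So $|N_L|\le t_0L^{1+\zeta}$ with probability at least $1/2$, for a large constant $t_0$. For large $L$, we have also shown that $N_L\le-2t_0L^{1+\zeta}$ with probability bounded below. Hence $\operatorname{Var}M_L\asymp L^{2+2\zeta}$. ∎

## 7 Conclusion

The Oslo pile cannot have both of the properties predicted by the aaEW equation, a positive roughness exponent and Gaussian fluctuations. Under power-law scaling, the lower tail exponent of its height is three times the upper one. This ratio is $1$ for a Gaussian, and $2$ or $1/2$ for a Tracy-Widom law, depending on orientation. The ratio therefore also separates the pile from the Tracy-Widom statistics expected for anchored KPZ interfaces.

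If $\operatorname{Var}H_L\asymp L^{1/2}$, as conjectured, the string has roughness $5/4$ and $\nu=4/3$. A height deviation of size $y$, with $CL^{1/4}\le y\le cL$, then satisfies
$$-\log\mathbb P(Z_L\ge y)\asymp\frac{y^{4/3}}{L^{1/3}},\qquad-\log\mathbb P(Z_L\le-y)\asymp\frac{y^4}{L}.$$

We have not proved $\zeta=1/4$. Positivity of $\zeta$ and pure power-law scaling are hypotheses where stated, and we obtain no result on the dynamic exponent. Our results are consistent with $\zeta=1/4$, but they show that this value cannot come from a Gaussian limit theory for the height.

## References

[1] A. Shapira and K. J. Wiese, *Anchored advected interfaces, Oslo model, and roughness at depinning*, arXiv:2302.13749.

[2] V. Frette, Phys. Rev. Lett. 70, 2762 (1993); K. Christensen, Á. Corral, V. Frette, J. Feder and T. Jøssang, Phys. Rev. Lett. 77, 107 (1996).

[3] M. Paczuski and S. Boettcher, Phys. Rev. Lett. 77, 111 (1996); G. Pruessner, Phys. Rev. E 67, 030301(R) (2003).

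[4] P. Grassberger, D. Dhar and P. K. Mohanty, *The Oslo model, hyperuniformity, and the quenched Edwards-Wilkinson model*, arXiv:1606.02553.

[5] P. Pradhan and D. Dhar, Phys. Rev. E 73, 021303 (2006); *Sampling rare fluctuations of height in the Oslo ricepile model*, arXiv:cond-mat/0608144.

[6] D. Dhar, Physica A 340, 535 (2004).

[7] T. Nattermann, S. Stepanow, L.-H. Tang and H. Leschhorn, J. Phys. II France 2, 1483 (1992); O. Narayan and D. S. Fisher, Phys. Rev. B 48, 7030 (1993).

[8] N. Dirr, P. W. Dondl and M. Scheutzow, *Pinning of interfaces in random media*, arXiv:0911.4254.

[9] T. Bodineau and A. Teixeira, *Interface motion in random media*, arXiv:1311.5138.

[10] C. Hoffman, T. Johnson and M. Junge, *The density conjecture for activated random walk*, preprint (2024).

[11] N. Forien, *A new proof of superadditivity and of the density conjecture for activated random walks on the line*, preprint (2025).

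[12] T. Johnson, M. Junge and J. Meisel, *Stationary activated random walk: regularity, heavy tails, and remixing*, arXiv:2609.31843.

[13] K. S. Alexander, Ann. Probab. 25, 30 (1997).

[14] R. Basu, V. Sidoravicius and A. Sly, *Rotationally invariant first passage percolation: Concentration and scaling relations*, arXiv:2312.14143.

[15] S. Ganguly and M. Hegde, *Optimal tail exponents in general last passage percolation via bootstrapping & geodesic geometry*, arXiv:2007.03594.
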